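\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{mdframed}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\dist}{\operatorname{dist}}
\newcommand{\rsquig}{\rightsquigarrow}

\title{Color Fault-Tolerant Distance Preservers, One Fault at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G=(V,E)$ be an unweighted graph with $n$ vertices, $m$ edges and a source set $S$. Its vertices or its edges are colored, and no color is used more than $k$ times. A \emph{color fault-tolerant (CFT) distance preserver} is a subgraph that has the same $S\times V$ distances as $G$ after any one color class is deleted from both. For undirected $G$, Parter and Petruschka (ICALP 2026) gave a randomized combinatorial algorithm that finds a preserver with $\tilde O(n^{2-\frac1{k+1}}|S|^{\frac1{k+1}})$ edges in $\tilde O(m\,n^{1-\frac1{k+1}}|S|^{\frac1{k+1}})$ time. They also showed that the size is near-optimal and that the time is conditionally near-optimal.

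We give a short, self-contained proof of their algorithmic theorem.
\begin{itemize}[itemsep=0pt]
\item The algorithm uses only random sampling, BFS and Dijkstra's algorithm. It iterates a single-failure construction of Harada and Izumi $k$ times and needs no neighborhood covers.
\item Its correctness follows from an induction on distance with three cases.
\item The same proof works for directed graphs, which answers a question of Parter and Petruschka.
\end{itemize}
\end{abstract}

\section{Introduction}

A \emph{distance preserver}~\cite{CE06} of a graph is a subgraph in which prescribed pairs of vertices keep their exact distances. It is \emph{fault-tolerant} if this remains true after some vertices or edges are deleted from both graphs. For the pairs $S\times V$, where $S$ is a set of sources, tolerating $k$ arbitrary failures can require $\Omega(n^{2-\frac1{k+1}}|S|^{\frac1{k+1}})$ edges~\cite{Par15}. This is tight for $k\le 2$~\cite{PP13,Par15,GK17}, while the general constructions of~\cite{BGPW17,BP23} have $2^k$ in place of $k+1$ in the exponents.

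Parter and Petruschka~\cite{PP26} determined the right bound in the model of \emph{color faults}~\cite{PST26}, in which the sets that may fail are the classes of a given coloring. We write $G-c$ for the graph $G$ without its vertices or edges of color $c$.

\begin{definition}
Let $G=(V,E)$ be vertex-colored or edge-colored, and let $S\subseteq V$. A subgraph $H=(V,E')$ is a \emph{CFT $S\times V$ distance preserver} if $\dist_{H-c}(s,t)=\dist_{G-c}(s,t)$ for all $s\in S$, $t\in V$ and colors $c$.
\end{definition}

\paragraph{Main Result.}
We give a new proof of the main theorem of~\cite{PP26} (Theorem~1.4 in the full version), and extend it to directed graphs.\footnote{Throughout, $\tilde O(\cdot)$ hides factors polylogarithmic in $n$, and no further dependence on $k$. ``With high probability'' means with probability at least $1-n^{-\gamma}$, for any desired constant $\gamma>0$.}

\begin{theorem}\label{thm:main}
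Let $G=(V,E)$ be an unweighted graph, undirected or directed, with $n$ vertices and $m$ edges. Suppose its vertices or its edges are colored with at most $k$ per color, and let $\emptyset\ne S\subseteq V$. A combinatorial randomized algorithm computes, in
\[
\tilde O\big(m\cdot n^{1-\frac1{k+1}}\cdot|S|^{\frac1{k+1}}\big)
\]
time, a subgraph $H$ with $\tilde O\big(n^{2-\frac1{k+1}}\cdot|S|^{\frac1{k+1}}\big)$ edges that is, with high probability, a CFT $S\times V$ distance preserver of $G$.
\end{theorem}

In particular, preservers of this size exist. By~\cite[Section~4]{PP26}, the size is optimal up to polylogarithmic factors, and a polynomially faster combinatorial algorithm would refute the combinatorial Boolean Matrix Multiplication conjecture. We neither use nor reprove these lower bounds.

\paragraph{Comparison with Earlier Work.}
The only previous proof for general $k$ that we know of is that of~\cite{PP26}. It sorts the source--target--color triplets into levels, and for each source and color it searches only a shallow region below the faults in a BFS tree. The difficulty is that a shortest path can leave this region and come back. To account for such excursions, the authors build sparse neighborhood covers~\cite{ABCP98}, split the clusters into kernels and shells, and precompute distances that avoid each kernel. They then decompose a shortest path according to how it crosses these sets. The covers restrict their algorithm to undirected graphs, and they ask for a directed version. Our algorithm keeps an estimate for every surviving vertex, so there are no excursions to analyze, and none of this machinery is needed.

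We build on two existing ideas. The first is the auxiliary graph that Harada and Izumi~\cite{HI26} use to compute multi-source distances under a \emph{single} edge failure. There, a target near the failure is reached from its neighbors, and a target far from the failure is reached from random landmarks whose density depends on how far it is. That work in turn builds on the auxiliary graphs and multiscale landmarks of Gupta, Jain and Modi~\cite{GJM20}. Round~$1$ of our algorithm is essentially the construction of~\cite{HI26}. The second idea is from the size bounds of~\cite{PP26}, most visibly the one for directed graphs in the full version: moving the source to a landmark close to the target makes one distant fault irrelevant, at the price of a larger source set. We also use their geometric sequence of thresholds.

What we add is a way to combine the two. The landmark arcs in each round take their weights from the previous round. The recursion is justified by an invariant (Definition~\ref{def:threat}) that cannot grow when passing to a subpath, and that drops on the landmark arcs we need.

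\paragraph{Concluding Remarks.}
As in~\cite{PP26}, each vertex or edge may carry a constant number of colors. This changes the counts in our proof by constant factors and leaves the correctness argument as it is. The algorithm remains randomized, and we do not resolve the derandomization question raised in~\cite{PP26}.

\section{Preliminaries}

Graphs are simple. An undirected edge may be traversed in both directions, and so it \emph{enters} both of its endpoints. We write $\dist$ for $\dist_G$ and $\dist_c$ for $\dist_{G-c}$. A distance from or to a deleted vertex is $\infty$. For a vertex $z$, let $T(z)$ be a fixed BFS tree of $G$ from $z$, and let $\pi(z,t)$ be its $z\rsquig t$ path.

To treat both kinds of colorings together, we call the colored objects \emph{elements}: they are either the vertices or the edges. For an edge $x$, let $\dist(x,t)$ be the distance to $t$ from the head of $x$, or from its closer endpoint if $G$ is undirected. For every element $x$ we then have $\dist(x,t)\le\dist(x,u)+\dist(u,t)$. If $x$ lies on $\pi(z,t)$, then $\dist(x,t)$ is the number of edges that follow $x$ on that path. In particular,
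\begin{equation}\label{eq:onpath}
\dist(x,t)<\dist(z,t)\qquad\text{for every element $x\neq z$ on $\pi(z,t)$.}
\end{equation}

\section{Algorithm for Multi-Source CFT Distance Preservers}

This section proves Theorem~\ref{thm:main}. Put
\[
q:=(n/|S|)^{\frac1{k+1}},
\]
so that we aim for $\tilde O(n^2/q)$ edges and $\tilde O(mn/q)$ time. If $q\le2$ or $m\le n^2/q$, we output $G$ itself. We may therefore assume that
\begin{equation}\label{eq:assume}
k<\log_2 n\qquad\text{and}\qquad m>n^2/q\ge n .
\end{equation}

\subsection{Framework and Overview}

Suppose color $c$ fails, and the last failed element $x$ on $\pi(z,t)$ is at distance $r$ from $t$. If $r$ is small, we try every edge entering $t$ as the last step of the new path. This is affordable because few colors occur that close to $t$ on $\pi(z,t)$. If $r$ is large, then one of $\tilde O(n/r)$ random landmarks lies within the last $r$ steps of the new path, and we try all of them.

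The hop from that landmark to $t$ is too short to meet $x$. It may still have to avoid other elements of color $c$, so finding its length is an instance of the same problem with one fault fewer. We solve these instances first, with the landmarks as sources. Each step of this recursion multiplies the number of sources by $q$. After $k$ steps there are about $|S|q^k=n/q$ sources and no faults left, and we can afford a BFS from each source.

\paragraph{Landmarks.}
Let $\lambda:=(\gamma+5)\ln n$, and draw vertices $a_1,\dots,a_n$ independently and uniformly at random. For real $r\ge\lambda$, define
\[
A_r:=\{a_j : j\le\lceil\lambda n/r\rceil\}.
\]
These sets shrink as $r$ grows.

\begin{lemma}\label{lem:hit}
With probability at least $1-n^{-\gamma}$, the following property holds.
\begin{enumerate}[label=\textup{\textbf{(P)}}]
\item For all vertices $z,t$, colors $c$ and integers $r$ with $\lambda\le r<\dist_c(z,t)<\infty$, some $a\in A_r$ lies on a shortest $z\rsquig t$ path in $G-c$ and satisfies $1\le\dist_c(a,t)\le r$.
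\end{enumerate}
\end{lemma}
\begin{proof}
Fix one such path before sampling. The set $A_r$ misses the $r$ vertices immediately preceding $t$ on it with probability at most $(1-r/n)^{\lambda n/r}\le e^{-\lambda}$. There are at most $n^2$ colors, and hence at most $n^5$ choices of $(z,t,c,r)$. A union bound finishes the proof.
\end{proof}

\paragraph{Rounds.}
The algorithm starts with no edges in $H$ and runs rounds $i=0,1,\dots,k$, in this order. Round $i$ has a threshold $d_i$ and a source set $Z_i$:
\[
d_i:=\lambda q^i,\qquad Z_i:=A_{d_{i+1}}\ \text{ for } i<k,\qquad Z_k:=S .
\]
Since $n/q^{k+1}=|S|\ge1$, we have
\begin{equation}\label{eq:sources}
|Z_i|\le\lceil n/q^{i+1}\rceil\le 2n/q^{i+1}\qquad\text{for } 0\le i\le k.
\end{equation}
Round $i$ adds edges to $H$ and defines an estimate $\delta_i(z,t,c)$ of $\dist_c(z,t)$ for all $z\in Z_i$, $t\in V$ and colors $c$.

\subsection{Algorithm Description for Round $i$}

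\paragraph{Step 1: BFS Trees.}
For each $z\in Z_i$, compute $T(z)$ and add it to $H$.

Now fix $z\in Z_i$ and a color $c$. Let $V(z,c)$ be the set of vertices of $T(z)$ that survive in $G-c$. If $z$ is deleted or $t\notin V(z,c)$, set $\delta_i(z,t,c):=\infty$. Assume from now on that $z$ survives.

\begin{definition}
A vertex $t\in V(z,c)$ is \emph{safe} if $\pi(z,t)$ has no element of color $c$. Otherwise, its \emph{gap} is $\dist(x,t)$, where $x$ is the last element of color $c$ on $\pi(z,t)$. In this case $t$ is \emph{near} if its gap is at most $d_i$, and \emph{far} if not.
\end{definition}

Round $0$ ends here: we let $\delta_0(z,t,c):=\dist(z,t)$ if $t$ is safe, and $\delta_0(z,t,c):=\infty$ otherwise. Rounds $i\ge1$ have one more step.

\paragraph{Step 2: Dijkstra in an Auxiliary Graph.}
For each pair $z,c$ as above, form the following weighted directed graph.

\begin{mdframed}[nobreak=true]
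\begin{center}\textbf{The Auxiliary Graph $\hat G_i(z,c)$}\end{center}
The vertex set is $V(z,c)$. The arcs entering a vertex $t\ne z$ are as follows.
\begin{itemize}[itemsep=2pt]
\item If $t$ is \emph{safe}: a \emph{root arc} $(z,t)$ of weight $\dist(z,t)$.
\item If $t$ is \emph{near}: an \emph{original arc} $(u,t)$ of weight $1$, for each edge $(u,t)$ of $G-c$ with $u\in V(z,c)$.
\item If $t$ is \emph{far}, with gap $r$: a \emph{landmark arc} $(a,t)$ of weight $\delta_{i-1}(a,t,c)$, for each $a\in A_r\cap V(z,c)$ other than $t$.
\end{itemize}
\end{mdframed}

The landmark weights are available, because $r>d_i$ implies $A_r\subseteq A_{d_i}=Z_{i-1}$. Arcs of infinite weight are dropped.

Run Dijkstra's algorithm from $z$ in $\hat G_i(z,c)$, and let $\delta_i(z,t,c)$ be the distance it finds to $t$. For each original arc in the resulting shortest-path tree, add the corresponding edge to $H$.

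This completes the description. The output is $H$ at the end of round $k$.

\subsection{Size and Running Time Analysis}

Both bounds hold for every outcome of the sampling, and both come from the next observation.

\begin{observation}\label{obs:gap}
Fix $z$ and $t$. For each integer $r\ge0$, at most one color gives $t$ the gap $r$. Hence, in round $i$, the vertex $t$ is near for at most $d_i+1$ colors.
\end{observation}
\begin{proof}
At most one element of $\pi(z,t)$ is at distance $r$ from $t$, and it has only one color.
\end{proof}

\paragraph{Size.}
In round $i$, a pair $(z,t)\in Z_i\times V$ is responsible for at most one BFS edge, and for at most one more edge per color for which $t$ is near. By Observation~\ref{obs:gap} and~\eqref{eq:sources}, the round adds at most
\[
|Z_i|\cdot n\cdot(d_i+2)\ \le\ \frac{2n}{q^{i+1}}\cdot n\cdot 3\lambda q^i\ =\ \frac{6\lambda n^2}{q}
\]
edges. There are $k+1=O(\log n)$ rounds, so $H$ has $O((n^2/q)\log^2n)$ edges.

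\paragraph{Running Time.}
Step 1 takes $O(m|Z_i|)=O(mn/q)$ time in each round. We do not tabulate $\delta_0$. With preorder and postorder numbers on $T(z)$, we can test in constant time whether a given element lies on $\pi(z,t)$. Any value of $\delta_0$ is therefore available in $O(k)$ time.

Consider Step 2 for a fixed $i\ge1$ and $z\in Z_i$. A color $c$ that does not occur in $T(z)$ can be skipped: all vertices are safe, no edge is added, and $\delta_i(z,t,c)=\dist(z,t)$. At most $n$ colors remain. For each of them, one pass down $T(z)$ finds all gaps in $O(n)$ time, and we store the estimates in an array of length $n$. Summed over these colors, the auxiliary graphs have
\begin{itemize}[itemsep=0pt]
\item at most $n^2$ vertices and at most $n^2$ root arcs;
\item at most $2m(d_i+1)$ original arcs, by Observation~\ref{obs:gap};
\item at most $n\sum_{\lambda\le r<n}\lceil\lambda n/r\rceil=O(\lambda n^2\log n)$ landmark arcs, again by Observation~\ref{obs:gap}.
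\end{itemize}
The last two bounds also count the candidate arcs that we inspect and discard. Each weight is retrieved in $O(\log n)$ time, so building the graphs and running Dijkstra's algorithm costs $\tilde O(md_i+n^2)$ for the source $z$. By~\eqref{eq:sources}, Step 2 of round $i\ge1$ costs
\[
\frac{2n}{q^{i+1}}\cdot\tilde O(mq^i+n^2)\ =\ \tilde O\Big(\frac{mn}{q}+\frac{n^2}{q}\cdot\frac nq\Big)\ =\ \tilde O\Big(\frac{mn}{q}\Big),
\]
where the last step uses $n^2/q<m$ from~\eqref{eq:assume}. Summing over the $O(\log n)$ rounds gives the claimed time.

\subsection{Correctness}

We first check that $H$ realizes every estimate.

\begin{lemma}\label{lem:sound}
For all $0\le i\le k$, $z\in Z_i$, $t\in V$ and colors $c$, we have $\dist_{H-c}(z,t)\le\delta_i(z,t,c)$.
\end{lemma}
\begin{proof}
We use induction on $i$, and may assume that the estimate is finite. For $i=0$, the vertex $t$ is safe, so $\pi(z,t)$ lies in $H-c$. For $i\ge1$, it suffices to show that every arc $(u,v)$ of the Dijkstra tree has weight at least $\dist_{H-c}(u,v)$. A root arc has the length of $\pi(z,v)$, which lies in $H-c$ because $v$ is safe. An original arc is an edge of $G-c$ that was added to $H$. A landmark arc is covered by the induction hypothesis.
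\end{proof}

It remains to show that the estimates of the last round are small enough. For this we count the failed elements that are close enough to the target to matter.

\begin{definition}[Threats]\label{def:threat}
When $\dist_c(z,t)<\infty$, the set of \emph{threats} to $(z,t,c)$ is
\[
F(z,t,c):=\{x : x\text{ is an element of color $c$ and }\dist(x,t)<\dist_c(z,t)\}.
\]
\end{definition}

\begin{observation}\label{obs:mono}
If $u$ lies on a shortest $z\rsquig t$ path in $G-c$, then both $F(z,u,c)$ and $F(u,t,c)$ are subsets of $F(z,t,c)$.
\end{observation}
\begin{proof}
If $x\in F(z,u,c)$, then
\[
\dist(x,t)\le\dist(x,u)+\dist(u,t)<\dist_c(z,u)+\dist_c(u,t)=\dist_c(z,t).
\]
The second inclusion holds because $\dist_c(u,t)\le\dist_c(z,t)$.
\end{proof}

The next lemma says that round $i$ can cope with $i$ threats.

\begin{lemma}\label{lem:complete}
Assume \textup{\textbf{(P)}}. Let $0\le i\le k$ and $z\in Z_i$. If $\dist_c(z,t)<\infty$ and $|F(z,t,c)|\le i$, then
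\[
\delta_i(z,t,c)\le\dist_c(z,t).
\]
\end{lemma}
\begin{proof}
We use induction on $\dist_c(z,t)$, for all $i$, $z$ and $t$ simultaneously. Note that every vertex on a $z\rsquig t$ path in $G-c$ belongs to $V(z,c)$.

\medskip\noindent\emph{Case 1: $t$ is safe.} Then $\delta_i(z,t,c)\le\dist(z,t)\le\dist_c(z,t)$. This includes the base case $t=z$.

\medskip
If $t$ is not safe, let $x$ be the last element of color $c$ on $\pi(z,t)$, and let $r=\dist(x,t)$ be the gap. Since $z$ survives, $x\ne z$, and~\eqref{eq:onpath} gives $r<\dist(z,t)\le\dist_c(z,t)$. So $x\in F(z,t,c)$. In particular $i\ge1$, and $\delta_i(z,\cdot,c)$ is the distance from $z$ in $\hat G_i(z,c)$.

\medskip\noindent\emph{Case 2: $t$ is near.} Let $(u,t)$ be the last edge of a shortest $z\rsquig t$ path in $G-c$. By Observation~\ref{obs:mono}, the induction hypothesis applies to $(z,u,c)$ in round $i$. Using the original arc $(u,t)$, we get
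\[
\delta_i(z,t,c)\le\delta_i(z,u,c)+1\le\dist_c(z,u)+1=\dist_c(z,t).
\]

\medskip\noindent\emph{Case 3: $t$ is far.} Then $\lambda\le d_i<r<\dist_c(z,t)$. By \textbf{(P)}, some $a\in A_r\subseteq Z_{i-1}$ lies on a shortest $z\rsquig t$ path in $G-c$ and has $1\le\dist_c(a,t)\le r$. Thus both $\dist_c(z,a)$ and $\dist_c(a,t)$ are smaller than $\dist_c(z,t)$.

By Observation~\ref{obs:mono}, $F(z,a,c)$ and $F(a,t,c)$ are subsets of $F(z,t,c)$. Moreover, $x\notin F(a,t,c)$, because $\dist(x,t)=r\ge\dist_c(a,t)$. Hence $|F(z,a,c)|\le i$ and $|F(a,t,c)|\le i-1$. The induction hypothesis therefore applies to $(z,a,c)$ in round $i$ and to $(a,t,c)$ in round $i-1$. Using the landmark arc $(a,t)$, we get
\[
\delta_i(z,t,c)\le\delta_i(z,a,c)+\delta_{i-1}(a,t,c)\le\dist_c(z,a)+\dist_c(a,t)=\dist_c(z,t).\qedhere
\]
\end{proof}

Finally, assume \textbf{(P)}, which holds with high probability by Lemma~\ref{lem:hit}. Take any $s\in S=Z_k$, $t\in V$ and color $c$. If $\dist_c(s,t)=\infty$, then $\dist_{H-c}(s,t)=\infty$ as well, since $H\subseteq G$. Otherwise $|F(s,t,c)|\le k$, because only $k$ elements can have color $c$. Lemmas~\ref{lem:sound} and~\ref{lem:complete} then give
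\[
\dist_{G-c}(s,t)\ \le\ \dist_{H-c}(s,t)\ \le\ \delta_k(s,t,c)\ \le\ \dist_{G-c}(s,t).
\]
So $H$ is a CFT $S\times V$ distance preserver, and Theorem~\ref{thm:main} is proved.\qed

\end{document}
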